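\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\g}{\bm g}
\newcommand{\bu}{\bm u}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}
\newcommand{\bO}{\bm O}
\newcommand{\bR}{\bm R}
\newcommand{\bX}{\bm X}
\newcommand{\Sp}{\bm S_p}
\newcommand{\St}{\tilde{\bm S}}
\newcommand{\Sh}{\hat{\bm\Sigma}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rek}{Remark}

\title{A Short Proof of the Error Rate\\ of Thresholded Tyler's M-Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse shape matrix of an elliptical distribution can be estimated by thresholding Tyler's M-estimator or its regularized version. Goes, Lerman and Nadler showed that, when the dimension $p$ is proportional to the sample size $n$, both estimators attain the rate known for Gaussian data. We give one short and elementary proof of both results. A deterministic inequality bounds the ratio of the extreme weights of the estimator in terms of two rows of a hat matrix. The law of this matrix is rotation invariant for every shape matrix, so its rows are controlled by the inequalities of Chernoff and Hoeffding alone. The proof needs no bound on the spectral norm of the shape matrix, and also covers $p\gg n$.
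\end{abstract}

\section{Introduction}

When the dimension $p$ is comparable to the number of samples $n$, a sparse covariance matrix can be estimated well by thresholding the sample covariance \citep{BL}. For sub-Gaussian data this gives the optimal rate \citep{CZ}, but it may fail badly under heavy tails. For elliptical data a natural substitute for the sample covariance is the M-estimator of \citet{Tyler}, abbreviated TME, whose law does not depend on the tails at all. If $p>n$, it has to be regularized \citep{Pascal,Sun}.

\citet{GLN} proved that thresholding either estimator recovers a sparse shape matrix at the Gaussian rate, as $p/n\to\gamma$. Both estimators are weighted sample covariances, and the difficulty is to show that their weights, which solve $n$ coupled nonlinear equations, are nearly equal. For TME, Goes et al.\ import this fact from \citet{ZCS}. For the regularized TME, they construct a deterministic approximation of the weights, bound the residual of the equations there, bound the inverse of their Jacobian and its Lipschitz constant, and apply a fixed point theorem.

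In this paper we treat both estimators at once, as follows. The defining equation says that the reweighted samples all have the same leverage. We write it down at just two samples, those of largest and smallest weight, and use the scalar inequality $1/s\ge 1/b$ for $0<s\le b$. The result is
\[
1-\frac{\text{smallest weight}}{\text{largest weight}}
\;\le\;
\frac{\text{difference of two diagonal entries of }\bH}{\text{overlap of the two corresponding rows of }\bH},
\]
where $\bH$ is a ridge hat matrix of the \emph{unweighted} data. The law of $\bH$ is invariant under rotations of $\R^n$, whatever the shape matrix. Elementary facts about a random unit vector then show that the numerator is $O(\sqrt{\log n/n})$ and that the denominator is bounded below. No Jacobian, fixed point theorem, leave-one-out expansion or estimate on the spectrum of a random matrix is needed. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:proof} and~\ref{sec:conclude}.

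Several earlier works are close to ours. Examining the extreme weights is an idea of \citet{CPS}, applied to the regularized TME by \citet{CM}. There it is combined with a leave-one-out expansion and a deterministic equivalent for the trace of a resolvent. \citet{LC} analyze regularized M-estimators by a contraction argument. For TME, \citet{ZCS} used the rotation invariance of the hat matrix to control its diagonal. They also proposed to invert the Jacobian by showing that most squared entries in each row are at least of order $1/n$, and our bound on the overlap borrows this idea. \citet{RKN} found and repaired a gap in that proof. They established concentration of the weights of both estimators, with applications to sparse estimation, for several non-elliptical models that our method does not cover. \citet{FM} and \citet{LR} analyze TME, for $n$ at least a large multiple of $p$, through stability theorems for frame scaling that are proved by following a gradient flow. Our Lemma~\ref{lem:det} is a stability statement of a similar kind, with an overlap in the sense of \citet{Dob} in place of their expansion conditions. We have not found this lemma, or the use of rotation invariance for the regularized TME, in earlier work.

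\section{Problem Setting}

\paragraph{Notation.} For a matrix $\bA=(a_{jk})$, $\|\bA\|$ is the spectral norm and $\|\bA\|_{\max}=\max_{j,k}|a_{jk}|$. We write $\bA\preceq\bB$ if $\bB-\bA$ is positive semidefinite, and $\bm e_j$ for the standard basis vectors. Hard thresholding is denoted by $\tau_t(\bA)=(a_{jk}\bm 1(|a_{jk}|>t))$.

\paragraph{Elliptical samples.} We observe i.i.d.\ vectors
\begin{equation}\label{eq:model}
\x_i=u_i\Sp^{1/2}\bm\xi_i\in\R^p,\qquad i=1,\dots,n,
\end{equation}
where $\bm\xi_i$ is uniform on the unit sphere and $u_i$ is a nonzero scalar independent of $\bm\xi_i$. The shape matrix $\Sp=(\sigma_{jk})$ is positive definite, with $\tr\Sp=p$.

\paragraph{Sparsity.} For $0\le q\le1$ and $s_p,M>0$, the class $\mathcal U(q,s_p,M)$ consists of the positive definite matrices with $\sigma_{jj}\le M$ and $\sum_k|\sigma_{jk}|^q\le s_p$ for all $j$, where $0^0=0$. The parameters $q$ and $M$ are fixed, while $s_p$ may vary with $p$.

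\section{Sparse Shape Matrix Estimation}\label{sec:main}

\subsection{The Estimators}

Let $\alpha\ge0$, and assume throughout that
\[
\kappa=\frac{p}{(1+\alpha)n}<1 .
\]
Let $\Sh$ be a positive definite solution of
\begin{equation}\label{eq:tme}
\Sh=\kappa\sum_{j=1}^n\frac{\x_j\x_j^T}{\x_j^T\Sh^{-1}\x_j}+\frac{\alpha}{1+\alpha}\bI .
\end{equation}
This is TME if $\alpha=0$ and the regularized TME if $\alpha>0$. Under \eqref{eq:model} a solution exists almost surely and is unique, up to scale when $\alpha=0$ \citep{KT,Pascal,Sun}. These facts serve only to define the estimator, as the proof applies to any solution. The estimator of \citet{GLN} is $\tau_t(\St)$, where
\[
\St=p\,\frac{\Sh-\frac{\alpha}{1+\alpha}\bI}{\tr\big(\Sh-\frac{\alpha}{1+\alpha}\bI\big)} .
\]
For $\alpha=0$, $\St$ is just TME normalized to have trace $p$.

\subsection{Accuracy of the Estimators}

The next two statements are Theorems 1 and 2 of \citet{GLN}. In both, $n,p\to\infty$ with $p/n\to\gamma$, and $\Sp\in\mathcal U(q,s_p,M)$.

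\begin{thm}\label{thm:1}
Let $\gamma\in(0,1)$ and $\alpha=0$. There is a constant $M'$, depending only on $\gamma$ and the fixed parameter $M$, such that for every fixed $M''>M'$ and $t_n=M''\sqrt{\log p/n}$,
\begin{equation}\label{eq:rate}
\big\|\tau_{t_n}(\St)-\Sp\big\|=\mathcal O_P\Big(s_p\Big(\frac{\log p}{n}\Big)^{(1-q)/2}\Big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:2}
Let $\gamma\in(0,\infty)$, $\|\Sp\|\le s_{\max}$ and $\alpha>\max(0,\gamma-1+s_{\max}(1+\sqrt\gamma)^2)$. There is a constant $M'$, depending only on $\gamma$ and $\alpha$, such that \eqref{eq:rate} holds for every fixed $M''>M'$ and $t_n=M''\sqrt{\log p/n}$.
\end{thm}

We derive both from one finite sample bound, in which sparsity plays no role.

\begin{thm}\label{thm:3}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and $N=\max(n,p)$, and suppose that
\[
\Delta=\frac{C}{\kappa(1-\kappa)}\sqrt{\frac{\log N}{n}}\le1 .
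\]
Then for every shape matrix $\Sp$, with probability at least $1-13/N$,
\[
\|\St-\Sp\|_{\max}\le\Delta\max_j\sigma_{jj}.
\]
\end{thm}

\begin{rek}
\citet{GLN} describe the constant $M'$ of Theorem~\ref{thm:1} as depending only on $\gamma$, the parameter $M$ being held fixed. Our $M'$ is $M$ times a function of $\gamma$. Appendix~\ref{app:M} shows that the factor $M$ cannot be removed.
\end{rek}

\begin{rek}\label{rek:more}
The derivation in Section~\ref{sec:conclude} gives \eqref{eq:rate} for every fixed $\alpha>\max(0,\gamma-1)$ with no bound on $\|\Sp\|$, if $M'$ may depend on $M$. It also gives \eqref{eq:rate} whenever $p\ge n$ and $\log p/n\to0$, with the choice $\alpha=2p/n-1$, for which $\kappa=1/2$. These cover the two extensions, to unbounded $\|\Sp\|$ and to $p=n^\beta$ with $\beta>1$, that \citet{GLN} left open in their Remark 1 and their discussion.
\end{rek}

\section{Preliminaries}

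We use two standard lemmas, whose short proofs are included in Appendix~\ref{app:std}. The first is a Chernoff bound, and the second goes back to \citet{BL}.

\begin{lem}\label{lem:chi}
Let $\g\sim N(\bm0,\bI_m)$, let $\bA$ be symmetric with $\|\bA\|\le1$, and let $0<\epsilon\le1$. Then
$\Pr(|\g^T\bA\g-\tr\bA|>m\epsilon)\le2e^{-m\epsilon^2/8}$.
\end{lem}

\begin{lem}\label{lem:thr}
If $\Sp\in\mathcal U(q,s_p,M)$, $\bA$ is symmetric and $\|\bA-\Sp\|_{\max}\le t/2$, then
$\|\tau_t(\bA)-\Sp\|\le s_p(3t/2)^{1-q}$.
\end{lem}

We also use the inequality of \citet{Hoe}: the average of $m$ i.i.d.\ indicators exceeds its mean by $\delta$ or more with probability at most $e^{-2m\delta^2}$.

\section{Proof of Theorem~\ref{thm:3}}\label{sec:proof}

Equation \eqref{eq:tme} is unchanged when a sample is multiplied by a nonzero scalar. Replacing the $u_i$ by independent $\chi_p$ variables, we may therefore assume that the $\x_i$ are i.i.d.\ $N(\bm0,\Sp)$. The proof has four steps: (i) whitening the data; (ii) bounding the ratio of the weights in terms of the hat matrix; (iii) estimating the hat matrix; and (iv) passing from the weights to the entries of $\St$.

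\subsection{Step 1: Whitening}

The $p\times n$ matrix $\bX=(\x_1,\dots,\x_n)$ has rank $\min(n,p)$ almost surely. Define the $n\times n$ hat matrix
\[
\bH=(h_{ij})=\bX^T\bm G^{-1}\bX,\qquad \bm G=\bX\bX^T+\lambda\bI,
\]
where $\lambda\ge0$ is chosen so that $\tr\bH=n\kappa$. This is possible, in exactly one way. Indeed, the nonzero eigenvalues of $\bH$ are $\ell/(\ell+\lambda)$, where $\ell$ runs over the nonzero eigenvalues of $\bX\bX^T$, so their sum decreases from $\min(n,p)$ to $0$ as $\lambda$ grows. If $\alpha>0$, then $n\kappa<\min(n,p)$ and $\lambda>0$. If $\alpha=0$, then $n\kappa=p<n$ and $\lambda=0$. In both cases $\bm G$ is invertible and $\bm0\preceq\bH\preceq\bI$.

Next, define the weights $w_j=c\kappa/(\x_j^T\Sh^{-1}\x_j)$. Here $c=\lambda(1+\alpha)/\alpha$ if $\alpha>0$, while if $\alpha=0$ we choose $c>0$ so that $w_1=1$. Then \eqref{eq:tme} reads $c\Sh=\sum_jw_j\x_j\x_j^T+\lambda\bI$, and
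\begin{equation}\label{eq:prop}
\St\ \text{ is a positive multiple of }\ \sum_jw_j\x_j\x_j^T .
\end{equation}
Put $\y_j=\bm G^{-1/2}\x_j$, $\bR=\lambda\bm G^{-1}$ and $\bB=c\,\bm G^{-1/2}\Sh\bm G^{-1/2}$. Then $h_{ij}=\y_i^T\y_j$, and
\begin{equation}\label{eq:white}
\bI=\sum_j\y_j\y_j^T+\bR,\qquad
\bB=\sum_jw_j\y_j\y_j^T+\bR,\qquad
w_j\,\y_j^T\bB^{-1}\y_j=\kappa\ \text{ for all }j.
\end{equation}

Finally, we claim that
\begin{equation}\label{eq:straddle}
\min_jw_j\le1\le\max_jw_j .
\end{equation}
For $\alpha=0$ this holds since $w_1=1$. For $\alpha>0$, \eqref{eq:white} gives $\tr(\bB^{-1}\bR)=p-n\kappa=\tr\bR$. If the weights were all above $1$, or all below $1$, then $\bB-\bI$ would be semidefinite and nonzero, and so would $\bI-\bB^{-1}$. As $\bR$ is positive definite, this contradicts $\tr((\bI-\bB^{-1})\bR)=0$.

\subsection{Step 2: The largest and the smallest weight}

Let $r_i=\y_i^T\bR\y_i$. By \eqref{eq:white}, $r_i=h_{ii}-(\bH^2)_{ii}$. Define the \emph{overlap} of rows $i$ and $k$ of $\bH$ by
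\[
\omega_{ik}=\min(r_i,r_k)+\sum_{j=1}^n\min(h_{ij}^2,h_{kj}^2).
\]
The following deterministic inequality is the heart of the proof.

\begin{lem}\label{lem:det}
Let $w_i$ be the largest weight and $w_k$ the smallest. Then
\[
\Big(1-\frac{w_k}{w_i}\Big)\,\omega_{ik}\le h_{kk}-h_{ii}.
\]
\end{lem}

\begin{proof}
Write $a=w_k$ and $b=w_i$. By \eqref{eq:white},
\begin{equation}\label{eq:two}
b\bI-\bB=\sum_j(b-w_j)\y_j\y_j^T+(b-1)\bR,\qquad
\bB-a\bI=\sum_j(w_j-a)\y_j\y_j^T+(1-a)\bR .
\end{equation}
By \eqref{eq:straddle} all the coefficients are nonnegative, so the eigenvalues of $\bB$ lie in $[a,b]$. For $s\in[a,b]$ we have $1/b\le1/s$, and hence
\[
\frac{b-s}{b}\le\frac bs-1,\qquad \frac{s-a}{b}\le1-\frac as .
\]
Applying these to the eigenvalues of $\bB$ and using the last identity in \eqref{eq:white},
\begin{align*}
\tfrac1b\,\y_i^T(b\bI-\bB)\y_i&\le \y_i^T(b\bB^{-1}-\bI)\y_i=\kappa-h_{ii},\\
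\tfrac1b\,\y_k^T(\bB-a\bI)\y_k&\le \y_k^T(\bI-a\bB^{-1})\y_k=h_{kk}-\kappa .
\end{align*}
Add the two inequalities. By \eqref{eq:two}, the left side of the sum is
\[
\frac1b\Big[\sum_j\big((b-w_j)h_{ij}^2+(w_j-a)h_{kj}^2\big)+(b-1)r_i+(1-a)r_k\Big]\ \ge\ \frac{b-a}{b}\,\omega_{ik}.\qedhere
\]
\end{proof}

\subsection{Step 3: The rows of the hat matrix}

Let $\bO$ be a fixed $n\times n$ orthogonal matrix. The rows of $\bX$ are correlated, but its columns are i.i.d.\ centered Gaussian vectors, so $\bX\bO$ has the same law as $\bX$. Replacing $\bX$ by $\bX\bO$ does not change $\bX\bX^T$, and hence changes neither $\lambda$ nor $\bm G$. Therefore
\begin{equation}\label{eq:inv}
\bO^T\bH\bO\ \text{ has the same law as }\ \bH .
\end{equation}
Apart from $\bm0\preceq\bH\preceq\bI$ and $\tr\bH=n\kappa$, this is all that we use about $\bH$.

\begin{lem}\label{lem:rand}
Let $n\ge6$ and $0<\epsilon\le1/2$. With probability at least $1-11ne^{-n\epsilon^2/32}$, for all $i$ and $k$,
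\[
|h_{ii}-\kappa|\le\epsilon\qquad\text{and}\qquad \omega_{ik}\ge\frac{\kappa(1-\kappa)}{200}-3\epsilon .
\]
\end{lem}

\begin{proof}
\emph{Diagonal entries.} Let $\bA$ be $\bH$ or $\bH^2$, and let $\bA_0=\bA-\frac{\tr\bA}{n}\bI$, so that $\tr\bA_0=0$ and $\|\bA_0\|\le1$. Applying \eqref{eq:inv} with an independent uniformly random $\bO$ shows that $(\bA_0)_{ii}$ has the law of $\g^T\bA_0\g/\|\g\|^2$, where $\g\sim N(\bm0,\bI_n)$ is independent of $\bH$. By Lemma~\ref{lem:chi}, $|\g^T\bA_0\g|\le n\epsilon/2$ and $\|\g\|^2\ge n/2$, except with probability $4e^{-n\epsilon^2/32}$. Thus, with $\mu=\tr(\bH^2)/n\le\kappa$, except with probability $8ne^{-n\epsilon^2/32}$,
\begin{equation}\label{eq:diag}
|h_{ii}-\kappa|\le\epsilon\quad\text{and}\quad|(\bH^2)_{ii}-\mu|\le\epsilon\qquad\text{for all }i.
\end{equation}

\emph{Off-diagonal entries.} Let $\rho_i=\sum_{j\ne i}h_{ij}^2=(\bH^2)_{ii}-h_{ii}^2$. Applying \eqref{eq:inv} to the matrices $\bO$ that fix $\bm e_i$ shows that $(h_{ij})_{j\ne i}$ has the law of $\sqrt{\rho_i}\,\g/\|\g\|$, now with an independent $\g\sim N(\bm0,\bI_{n-1})$. Since $\Pr(|g_j|<1/5)<1/6$, Hoeffding's inequality and Lemma~\ref{lem:chi} show that, except with probability $3e^{-(n-1)/72}\le3e^{-n\epsilon^2/32}$, at most a quarter of the coordinates have $|g_j|<1/5$, and $\|\g\|^2\le2n$. Thus, except with probability $3ne^{-n\epsilon^2/32}$, in every row $i$,
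\begin{equation}\label{eq:off}
h_{ij}^2\ge\frac{\rho_i}{50n}\qquad\text{for all but at most }\frac{n-1}{4}+1\text{ of the indices }j\in\{1,\dots,n\}.
\end{equation}

\emph{The overlap.} Suppose that \eqref{eq:diag} and \eqref{eq:off} hold. For any two rows, at least $(n-3)/2\ge n/4$ indices $j$ satisfy the inequality in \eqref{eq:off} for both. Hence $\omega_{ik}\ge\min(r_i,r_k)+\min(\rho_i,\rho_k)/200$. By \eqref{eq:diag}, every $i$ has $r_i\ge\kappa-\mu-2\epsilon$ and $\rho_i\ge\mu-\kappa^2-3\epsilon$. Since $\kappa-\mu\ge0$,
\[
\omega_{ik}\ge(\kappa-\mu)+\frac{\mu-\kappa^2}{200}-3\epsilon\ge\frac{\kappa-\kappa^2}{200}-3\epsilon .\qedhere
\]
\end{proof}

\subsection{Step 4: From the weights to the entries}

Set $v=\kappa(1-\kappa)$, $\epsilon=8\sqrt{\log N/n}$ and $\eta=801\epsilon/v$. With $C=26000$ we have $4\eta\le\Delta\le1$. In particular, $n\ge6$ and $3\epsilon\le v/400$. By Lemmas~\ref{lem:det} and~\ref{lem:rand}, except with probability $11nN^{-2}\le11/N$,
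\begin{equation}\label{eq:weights}
1-\frac{\min_jw_j}{\max_jw_j}\le\frac{2\epsilon}{v/400}\le\eta-\epsilon .
\end{equation}

Let $\mathcal V$ consist of the $p^2$ nonzero vectors $\bm e_j\pm\bm e_k$, $j\le k$. For each $\bu\in\mathcal V$, the sum $\sum_i(\bu^T\x_i)^2$ is $\bu^T\Sp\bu$ times a $\chi^2_n$ variable. By Lemma~\ref{lem:chi}, except with probability $2p^2N^{-8}\le2/N$,
\begin{equation}\label{eq:cov}
\Big|\frac1n\sum_i(\bu^T\x_i)^2-\bu^T\Sp\bu\Big|\le\epsilon\,\bu^T\Sp\bu\qquad\text{for all }\bu\in\mathcal V .
\end{equation}

Suppose that \eqref{eq:weights} and \eqref{eq:cov} hold, and let $\bA=\sum_iw_i\x_i\x_i^T/(n\max_jw_j)$. Then
\[
(1-\eta)\,\bu^T\Sp\bu\le\bu^T\bA\bu\le(1+\eta)\,\bu^T\Sp\bu\qquad\text{for all }\bu\in\mathcal V .
\]
Summing over $\bu=2\bm e_j$ gives $|\tr\bA-p|\le\eta p$. By \eqref{eq:prop}, $\St=p\bA/\tr\bA$, so for all $\bu\in\mathcal V$,
\[
|\bu^T(\St-\Sp)\bu|\le\frac{2\eta}{1-\eta}\,\bu^T\Sp\bu\le\Delta\,\bu^T\Sp\bu .
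\]
For a symmetric matrix, the quadratic forms at $\bm e_j+\bm e_k$ and $\bm e_j-\bm e_k$ differ by four times the $(j,k)$ entry. Therefore $|(\St-\Sp)_{jk}|\le\Delta(\sigma_{jj}+\sigma_{kk})/2$, which proves Theorem~\ref{thm:3}.\qed

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:conclude}

In both theorems $\kappa\to\kappa_0=\gamma/(1+\alpha)\in(0,1)$ and $\log N/\log p\to1$. Hence $\Delta\to0$. Take
\[
M'=\frac{2CM}{\kappa_0(1-\kappa_0)} .
\]
If $M''>M'$, then $M\Delta\le t_n/2$ for all large $n$. By Theorem~\ref{thm:3} and Lemma~\ref{lem:thr}, with probability at least $1-13/N$,
\[
\|\tau_{t_n}(\St)-\Sp\|\le s_p(3t_n/2)^{1-q},
\]
which gives \eqref{eq:rate}. In Theorem~\ref{thm:2}, the condition on $\alpha$ implies that $\sigma_{jj}\le s_{\max}<1+\alpha$. We may thus replace $M$ by $1+\alpha$, and then $M'$ depends only on $\gamma$ and $\alpha$.\qed

\section{Summary and Discussion}

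The accuracy of thresholded TME, with or without regularization, follows from one inequality between the extreme weights and from the rotation invariance of the hat matrix. The common value of the weights is never computed, since the trace normalization removes it. Nor is the spectrum of $\bH$ ever located: its second moment $\mu$ cancels in the proof of Lemma~\ref{lem:rand}. This is why the shape matrix may be arbitrary.

We have made no effort to optimize the constant $C$, and its value is no guide to choosing a threshold in practice. Lemma~\ref{lem:det} involves no randomness. To extend the argument to non-elliptical data, such as the models of \citet{RKN}, the main task would be to replace Lemma~\ref{lem:rand}.

\appendix
\section{Supplementary Details}

\subsection{Proofs of Lemmas~\ref{lem:chi} and~\ref{lem:thr}}\label{app:std}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
We may assume that $\bA$ is diagonal. For $|s|\le1/4$,
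\[
\mathbb E\,e^{s(g_1^2-1)}=e^{-s}(1-2s)^{-1/2}\le e^{2s^2}.
\]
By Markov's inequality with $s=\epsilon/4$, each tail has probability at most $e^{-sm\epsilon+2ms^2}=e^{-m\epsilon^2/8}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thr}]
If $|a_{jk}|>t$, the error in entry $(j,k)$ is at most $t/2$, and $t/2<|\sigma_{jk}|$. Otherwise the error equals $|\sigma_{jk}|$, and $|\sigma_{jk}|\le3t/2$. In both cases it is at most $\min(|\sigma_{jk}|,3t/2)\le|\sigma_{jk}|^q(3t/2)^{1-q}$. The spectral norm of a symmetric matrix is at most its largest absolute row sum.
\end{proof}

\subsection{The threshold in Theorem~\ref{thm:1} must scale with $M$}\label{app:M}

This subsection is not used in the proofs above. Let $\alpha=0$ and $M\ge1$, and suppose that $0<M''\le M$. Let $\Sp$ be diagonal with trace $p$, its first $m=\lfloor p/(2M)\rfloor$ entries equal to $M$ and the others equal to each other. Then $\Sp\in\mathcal U(0,1,M)$. We show that \eqref{eq:rate} fails.

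Let $\bm z_j=\Sp^{-1/2}\x_j\sim N(\bm0,\bI)$, and let $\bm T=\Sp^{-1/2}\bA\Sp^{-1/2}$, with $\bA$ as in Step 4. The ratios of the weights of TME are unchanged by invertible linear maps of the data, so the law of $\bm T$ is invariant under rotations of $\R^p$. Hence $(T_{1l})_{l\ge2}$ has a uniformly random direction. By \eqref{eq:weights}, $\bm T$ is within $o_P(1)$ in spectral norm of the sample covariance of the $\bm z_j$, whose norm is $\mathcal O_P(1)$. So the length of $(T_{1l})_{l\ge2}$ is $\sqrt\gamma+o_P(1)$, as it is for the sample covariance. Since $\tr\bA/p\to1$ in probability, we may write
\[
\tilde S_{1l}=(1+o_P(1))\,Mg_l/\sqrt n,\qquad 2\le l\le m,
\]
with i.i.d.\ standard normal $g_l$ and a common factor $1+o_P(1)$. The number $K$ of these $l$ with $|g_l|>1.1\sqrt{\log p}$ tends to infinity in probability. With probability tending to one, all $K$ entries exceed $t_n$ in absolute value, so that $\|\tau_{t_n}(\St)-\Sp\|\ge\sqrt K\,t_n$. This contradicts \eqref{eq:rate}.

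\end{document}
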